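\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}

\title[Asymptotic resolution for Schr\"odinger-Poisson equations]{Asymptotic resolution of radial solutions for a class of Schr\"odinger-Poisson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{35Q55, 35B40, 35B41, 35P25}
\keywords{Schr\"odinger-Poisson equations, soliton resolution, compact attractor, modified scattering}

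\begin{abstract}
We describe the long time behaviour of the radial solutions of the Schr\"odinger-Poisson-Slater equation
$$i\partial_t u+\Delta u-(|x|^{-1}*|u|^2)u+|u|^{p-2}u=0 \quad\mbox{in } \R\times\R^3$$
when $p\in(\frac{16}{5},6)$. Every solution which stays bounded in $H^1$ is the sum of a free wave with a Dollard phase correction and of a term which converges in $H^1$ to a compact invariant set. This set depends only on the $H^1$ bound, and its elements decay like $e^{-\lambda\sqrt{|x|}}$. The data need not be small or belong to a weighted space, and for $p<\frac{10}{3}$ the result covers every radial solution. For $p\in(\frac{10}{3},6)$ we deduce that the global radial solutions found by Bellazzini, Jeanjean and Luo below the mountain pass level scatter. At this level they either scatter or converge to the set of ground states.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the behaviour as $t\to\infty$ of the solutions of
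\begin{equation}\label{main}
i\partial_t u+\Delta u-\phi u+|u|^{p-2}u=0,\qquad \phi=|x|^{-1}*|u|^2,\qquad (t,x)\in\R\times\R^3 .
\end{equation}
Equations of this type are local approximations of the Hartree-Fock system, in which a Coulomb repulsion competes with a local attraction, see \cite{Li,SS}. For $p\in(2,6)$ the Cauchy problem is locally well posed in $H^1(\R^3)$, see \cite{C}. The flow preserves the spheres $S(c)=\{u\in H^1(\R^3):\|u\|_2^2=c\}$ and the energy
$$F(u)=\frac12A(u)+\frac14B(u)-\frac1p\|u\|_p^p,$$
where $A(u)=\|\nabla u\|_2^2$ and $B(u)=\int_{\R^3}(|x|^{-1}*|u|^2)|u|^2dx$. We also set
$$Q(u)=A(u)+\frac14B(u)-\frac{3(p-2)}{2p}\|u\|_p^p,\qquad V(c)=\{u\in S(c):Q(u)=0\}.$$

For $p<\frac{10}{3}$ all solutions are global and bounded in $H^1$, and if $p\in(3,\frac{10}3)$ there are orbitally stable standing waves of large mass \cite{BS}. The range $p\in(\frac{10}{3},6)$ was studied by Bellazzini, Jeanjean and Luo \cite{BJL}. They proved that $F$ has a mountain pass level $\gamma(c)=\inf_{V(c)}F$ on $S(c)$. The elements of the set $\mathcal M_c$ of minimizers of $F$ on $V(c)$ are strongly unstable standing waves, and the solutions with $Q(u_0)>0$ and $F(u_0)<\gamma(c)$ are global. The asymptotic behaviour of these global solutions was left open.

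More generally, the soliton resolution conjecture predicts that a bounded solution splits into radiation and standing waves. Its weak form, see \cite{So,T2}, asks for a splitting into radiation and a part which stays in a compact set. For the nonlinear Schr\"odinger equation Tao \cite{T2} proved this in dimension five and higher. In dimension three the radial results of Tao \cite{T1} and Liu and Soffer \cite{LS}, see also \cite{SW}, leave a weakly bound part, which may spread sublinearly and is not known to be compact. For \eqref{main} there is a further difficulty, since the Coulomb potential has long range. For the Hartree equation, modified scattering is known for small data in weighted spaces \cite{HN,PX} and for prescribed asymptotic states \cite{GV}. Decay estimates for large data in weighted spaces can be found in \cite{HO}, and in \cite{SS} for \eqref{main} with $p=\frac83$.

We prove the weak form of the conjecture for the radial solutions of \eqref{main} in the energy space.

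\begin{definition}
A solution of \eqref{main} is \emph{compact} if it is defined for all $t\in\R$ and its orbit is relatively compact in $H^1(\R^3)$. We denote by $\A_E$ the set of initial data of the radial compact solutions $\psi$ with $\sup_t\|\psi(t)\|_{H^1}\le E$.
\end{definition}

The set $\A_E$ is invariant under the flow. It contains $0$ and the radial standing waves of norm at most $E$. To a solution $u$ on $[0,\infty)$ we associate the unitary Fourier multiplier $W(t)$ with symbol
\begin{equation}\label{phase}
e^{-it|\xi|^2-i\theta(t,\xi)},\qquad \theta(t,\xi)=\int_1^t\phi(s,2s\xi)\,ds .
\end{equation}
This is the free evolution with Dollard's correction \cite{Do}. Our main result is the following.

\begin{thm}\label{resolution}
Let $p\in(\frac{16}{5},6)$ and let $u$ be a radial solution of \eqref{main} on $[0,\infty)$ with $u(0)\in S(c)$ and $\sup_{t\ge0}\|u(t)\|_{H^1}\le E$. Then there is a unique radial $u_+\in H^1(\R^3)$ such that
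$$u(t)=W(t)u_++w(t),\qquad \lim_{t\to\infty}\dist_{H^1}(w(t),\A_E)=0 .$$
Every limit point $\psi$ of $w(t)$ as $t\to\infty$ satisfies
\begin{equation}\label{decouple}
\|\psi\|_2^2=m_\infty:=c-\|u_+\|_2^2,\qquad F(\psi)=F(u(0))-\frac12\|\nabla u_+\|_2^2 .
\end{equation}
Moreover, for $\xi\neq0$,
\begin{equation}\label{logphase}
\lim_{t\to\infty}\frac{\theta(t,\xi)}{\log t}=\frac12\Big(\frac{m_\infty}{|\xi|}+\big(|\cdot|^{-1}*|\hat u_+|^2\big)(\xi)\Big).
\end{equation}
\end{thm}

We say that $u$ \emph{scatters} if $w(t)\to0$ in $H^1$. The next theorem describes the attractor.

\begin{thm}\label{attractor}
Let $p\in(\frac{16}{5},6)$ and $E>0$. Then
\begin{itemize}
\item[(i)] $\A_E$ is compact in $H^1(\R^3)$.
\item[(ii)] There are $C,\lambda>0$ such that $|\psi(x)|\le Ce^{-\lambda\sqrt{|x|}}$ for all $\psi\in\A_E$ and $|x|\ge1$.
\item[(iii)] Every radial compact solution satisfies $Q(\psi(t))=0$ for some $t$.
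\item[(iv)] There is $c_*>0$ such that $\|\psi\|_2^2\ge c_*$ for all $\psi\in\A_E\setminus\{0\}$. If $p\le\frac{10}3$, then $c_*$ does not depend on $E$.
\end{itemize}
\end{thm}

A decay of order $e^{-\lambda\sqrt{|x|}}$ was obtained in \cite{IR} and \cite[Theorem 1.3]{BJL} for the static solutions of \eqref{main}. Point (ii) extends it, in the radial class, to all solutions which do not radiate.

For $p\in(\frac{16}{5},\frac{10}{3})$ Theorem \ref{resolution} applies to every radial $u_0\in H^1(\R^3)$, and by (iv) all radial solutions of mass less than $c_*$ scatter. This is a dynamical counterpart of the non-existence of standing waves of small mass proved in \cite{JL}. In the range of \cite{BJL} we can identify the attractor up to the mountain pass level.

\begin{thm}\label{threshold}
Let $p\in(\frac{10}{3},6)$ and let $u_0\in S(c)$ be radial, with $Q(u_0)>0$ and $F(u_0)\le\gamma(c)$. Then the solution is global and bounded in $H^1$.
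\begin{itemize}
\item[(i)] If $F(u_0)<\gamma(c)$, then $u$ scatters.
\item[(ii)] If $F(u_0)=\gamma(c)$, then either $u$ scatters or $\dist_{H^1}(u(t),\mathcal M_c)\to0$ as $t\to\infty$.
\end{itemize}
The same holds as $t\to-\infty$.
\end{thm}

Point (i) is the long range analogue of the theorem of Holmer and Roudenko \cite{HR} for the cubic equation.

\begin{remark}
Radial symmetry is essential in our proofs, and for $p\ge\frac{10}{3}$ the bound in Theorem \ref{resolution} is an assumption. We do not prove that $\A_E$ consists of standing waves. By Theorem \ref{resolution}, the full resolution conjecture for bounded radial solutions, in the sense of convergence to the set of standing waves, is equivalent to this rigidity statement.
\end{remark}

Let us explain why the Coulomb term gives compactness. A particle at distance $R$ from a repelling charge escapes in a time of order $R^{3/2}$, with a speed at least of order $R^{-1/2}$. This time is much shorter than the time $R^2$ on which dispersion acts at scale $R$. So there should be no state between bound and radiated. For time independent potentials this effect is known from the work of Yafaev \cite{Y} and Nakamura \cite{N}. The sign of the Coulomb term in virial identities was used by Lenzmann and Lewin \cite{LL} to bound the time averaged charge of atoms.

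Two obstacles have to be overcome. First, a virial identity does not see the slow particles, because an arbitrarily small amount of fast radiation carries more momentum than they do. Second, the usual microlocal tools do not apply, because $\phi$ depends on time and its gradient is not known to vary slowly at the relevant wavelength $R^{1/2}$. We use the truncated momentum $\ell D(1+\ell^2D^2)^{-1}$, with $\ell\sim R^{1/2}$. Its commutator with a rough potential can be computed exactly, and the negative part is absorbed by the kinetic term. This bounds the flux of slow mass through the sphere of radius $R$ by the initial and the radiated mass at frequency $R^{-1/2}$. These bounds are summable over dyadic values of $R$, although no rate is available for any of them. The fast particles are treated by classical ideas of linear scattering theory, due to Enss \cite{En}, Deift and Simon \cite{DS} and Sigal and Soffer \cite{SiS}, see \cite{DG}.

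The paper is organized as follows. In Section \ref{S2} we reduce the problem to the half-line. In Section \ref{S3} we construct the radiation. Section \ref{S4}, where the rest of the mass is localized, is the core of the paper. Theorems \ref{resolution}, \ref{attractor} and \ref{threshold} are proved in Sections \ref{S5}, \ref{S6} and \ref{S7} respectively.

\subsection{Notations}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the product of $L^2(\R)$, and $D=-i\partial_r$. The Fourier transform $\mathcal Ff=\hat f$ is unitary, with inverse $\check f$. Unless otherwise stated, constants depend only on $p$ and $E$. We set
$$\mu=\min\Big\{\frac14,\frac{5p-16}{8}\Big\}>0 .$$
We fix a smooth non-decreasing function $\chi$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, such that $\sqrt{\chi\chi'}$ is smooth. We also use $\eta(r)=e^{-1/(r-1)}$ for $r>1$, extended by $0$. For $a\in\{\chi,\eta\}$ and $\beta>0$ we write $a_\beta(r)=a(r/\beta)$ and $a_\beta'=\partial_ra_\beta$.

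\section{Reduction to the half-line}\label{S2}

Up to Lemma \ref{freq}, $u$ is a radial solution of mass $c$, bounded by $E$ in $H^1$ on a time interval $J$. We treat two cases together:
\begin{itemize}
\item[(A)] $J=[0,\infty)$;
\item[(B)] $J=\R$ and $u$ is compact.
\end{itemize}
Let $v(t,r)=\sqrt{4\pi}\,r\,u(t,r)$ for $r>0$ and $v=0$ for $r\le0$. Then $\|v\|^2=c$, $\|v_r\|=\|\nabla u\|_2$, $|v|\le C$ and
\begin{equation}\label{veq}
iv_t+v_{rr}=\phi v-|u|^{p-2}v\qquad\mbox{for } r>0 .
\end{equation}
By Newton's theorem,
\begin{equation}\label{newton}
\phi=\int_0^\infty\frac{|v(t,s)|^2}{\max\{r,s\}}\,ds,\qquad \phi_r=-\frac{m}{r^2},\qquad m(t,r):=\int_0^r|v(t,s)|^2ds .
\end{equation}
For $R\ge1$ we put $\phi_R(t,r)=\phi(t,\max\{r,R\})$, so that $\Lip(\phi_R)\le c/R^2$. Most error terms will be bounded by
$$N_R(t)=R^{-2}+\|u(t)\|^{p-2}_{L^\infty(|x|\ge R)} .$$

\begin{lem}\label{errors}
For $R\ge1$ and every interval $I\subset J$,
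$$\int_IN_R\,dt\le CR^{-\frac32-2\mu}(|I|+R).$$
\end{lem}
\begin{proof}
Since $\phi+|u|^{p-2}\le C/R$ for $r\ge R/2$, the function $Y=\chi_{R/2}v$ satisfies $\|iY_t+Y_{rr}\|\le C/R$. If $|I|\le R$, the one dimensional Strichartz estimate gives $\|Y\|_{L^4(I;L^\infty)}\le C$. By H\"older's inequality
$$\int_I\|u\|^{p-2}_{L^\infty(|x|\ge R)}dt\le CR^{-(p-2)}R^{1-\frac{p-2}4}.$$
We conclude by subdividing $I$, since $\frac54(p-2)\ge\frac32+2\mu$ and $2\mu\le\frac12$.
\end{proof}

Set $[f]=\|f'\|^{1/2}\|f''\|^{1/2}$, so that $\|\widehat{f'}\|_{L^1}\le C[f]$. The kernel of $[a(r),b(D)]$ is a multiple of $(a(r)-a(s))\check b(r-s)$. By Young's inequality, applied also on the Fourier side,
\begin{equation}\label{comm}
\big\|[a(r),b(D)]\big\|_{L^2\to L^2}\le C\min\big\{\Lip(a)\,[b],\ \Lip(b)\,[a]\big\}.
\end{equation}

Let $\beta=\beta(t)\ge1$. We call \emph{wave} a function $y$, continuous in $t$ with values in $L^2(\R)$, such that
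$$\|y\|\le C,\qquad iy_t+y_{rr}=\phi y+h\ \mbox{ for } r>0,\qquad \|h\|_{L^2(r\ge\beta)}\le CN_\beta .$$
Both $v$ and $v_r$ are waves, because $|\partial_r(|u|^{p-2}v)|\le C|u|^{p-2}(|v_r|+|v|/r)$. So is every solution of norm one of
\begin{equation}\label{linear}
iz_t+z_{rr}=\phi_\beta z\qquad\mbox{on }\R .
\end{equation}

\begin{lem}\label{derivative}
Let $a\in\{\chi,\eta\}$. Let $\beta$ be constant or, if $a=\chi$, affine in $t$, and put $\zeta=(a_\beta a_\beta')^{1/2}$. Let $b$ be real with $\|b\|_\infty+\Lip(\xi b)\le C$. Let $y,\tilde y$ be waves, and assume that $b$ has compact support or that $y=\tilde y=v$. Then
\begin{align*}
\frac{d}{dt}\langle b(D)a_\beta y,a_\beta\tilde y\rangle&=4\langle Db(D)\zeta y,\zeta\tilde y\rangle+\langle i[\phi_\beta,b(D)]a_\beta y,a_\beta\tilde y\rangle\\
&\quad+\langle b(D)(\partial_ta_\beta)y,a_\beta\tilde y\rangle+\langle b(D)a_\beta y,(\partial_ta_\beta)\tilde y\rangle+O(N_\beta).
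\end{align*}
\end{lem}
\begin{proof}
The function $Y=a_\beta y$ solves
$$Y_t=iY_{rr}-i\phi_\beta Y+2D(a_\beta'y)+(\partial_ta_\beta)y+ia_\beta''y-ia_\beta h,$$
and the last two terms are $O(N_\beta)$ in $L^2$. Let $P=Db(D)$. By \eqref{comm}, each of the operators $a_\beta'Pa_\beta$ and $\zeta P\zeta$ differs from $\zeta^2P$ by $O(\beta^{-2})$ in norm. Taking adjoints, $a_\beta Pa_\beta'=\zeta P\zeta+O(\beta^{-2})$ as well, and the formula follows.
\end{proof}

\section{The radiation}\label{S3}

We also denote by $W(t)$ the multiplier on $L^2(\R)$ with symbol \eqref{phase}, where $\phi(s,2s\xi)$ stands for $\phi(s,2s|\xi|)$. By \eqref{newton}, $|\partial_\xi\theta|\le c\,\xi^{-2}\log t$ for $t\ge1$. Let
$$(U(t)f)(r)=(2it)^{-1/2}e^{ir^2/4t}f(r/2t).$$

\begin{lem}\label{dollard}
\begin{itemize}
\item[(i)] Let $\vartheta(t,\xi)$ be real, with $\partial_\xi\vartheta=O(\log t)$ locally uniformly in $\xi\ne0$. Then, for every $f\in L^2(\R)$, as $t\to\infty$,
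$$\big\|e^{-itD^2-i\vartheta(t,D)}\check f-U(t)(e^{-i\vartheta(t,\cdot)}f)\big\|\to0 .$$
\item[(ii)] Let $\beta$ be affine and increasing, with $\beta\ge1$ for $t\ge t_1\ge1$. Put $\tilde\theta(t,\xi)=\int_{t_1}^t\phi_{\beta(s)}(s,2s\xi)ds$. If $z$ is an $L^2$ solution of \eqref{linear}, then $e^{itD^2+i\tilde\theta(t,D)}z(t)$ converges in $L^2(\R)$ as $t\to\infty$.
\end{itemize}
\end{lem}
\begin{proof}
(i) We have $e^{-itD^2}\check k=U(t)\mathcal F(e^{ir^2/4t}\check k)$ and $\|(e^{ir^2/4t}-1)\check k\|\le Ct^{-1/2}\|k'\|$. This proves the claim for $f\in C_0^\infty(\R\setminus\{0\})$, and the general case follows by density.

(ii) We argue as Tsutsumi and Yajima \cite{TY}, with constants depending on $\beta$ and $z$. Write $z=U(t)k$. Then
$$ik_t+\frac1{4t^2}k_{\xi\xi}=\phi_\beta(t,2t\xi)k,$$
and the potential has Lipschitz constant $O(1/t)$. By density we may assume $k(t_1)\in H^1$. Then $\|k_\xi(t)\|+\|\partial_\xi\tilde\theta(t)\|_\infty\le C(1+\log t)$. The function $f=e^{i\tilde\theta}k$ has constant norm and $if_t=-\frac1{4t^2}e^{i\tilde\theta}k_{\xi\xi}$. Hence, for $t'>t$, an integration by parts gives
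$$\|f(t')-f(t)\|^2=-2\Real\langle f(t')-f(t),f(t)\rangle\le C\int_t^\infty\frac{(1+\log s)^2}{s^2}\,ds .$$
So $f(t)$ converges, and we conclude by (i).
\end{proof}

Let $\mathcal G_\kappa$ be the set of real smooth functions $g$ which vanish on $(-\infty,\kappa]$ and satisfy $|\xi^jg^{(j)}(\xi)|\le C_0$ for $j=0,1,2$. Here $C_0$ is a large absolute constant. For $g\in\mathcal G_\kappa$ we have $\Lip(\xi g^2)\le C$ and $\Lip(g)+[g^2]\le C/\kappa$.

The next proposition says that fast outgoing mass ends up in the radiation, and that fast incoming mass comes from the initial datum.

\begin{prop}\label{fast}
In case (A), $\mathcal F(W(t)^{-1}v(t))$ converges weakly in $L^2(0,\infty)$ to a function $f_+$, and $\xi f_+\in L^2$. Let $\rho\ge1$, $\rho^{-1/2}\le\kappa\le1$, $g\in\mathcal G_\kappa$, $k\in\{0,1\}$, $y=\partial_r^kv$ and $\mathcal E=(\kappa^2\rho)^{-1}+\rho^{-\mu}$. Then, for all $t_0\in J$,
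\begin{align}
\|g(D)\chi_\rho y(t_0)\|^2&\le\|g\,\xi^kf_+\|^2+C\mathcal E,\label{out}\\
\|g(-D)\chi_\rho y(t_0)\|^2&\le\min\big\{\|g(-D)y(0)\|^2,\ \|g\|_\infty^2\|y(0)\|^2_{L^2(r\ge\rho)}\big\}+C\mathcal E.\label{in}
\end{align}
In case (B), both left hand sides are at most $C\mathcal E$.
\end{prop}
\begin{proof}
Multiplying $g$ by $1-\chi(\xi/n)$ and letting $n\to\infty$, we may assume that $g$ has compact support. This changes $C_0$ by a bounded factor only. We write $g$ for $g(D)$ and take $\beta(t)=\rho+\frac\kappa2(t-t_0)$.

\emph{Step 1: Almost monotonicity.} Let $\omega_0$ be smooth and compactly supported, with $0\le\omega_0\le3$ and $\omega_0(r)=r$ on $[1,2]$. Then $\partial_t\chi_\beta=-\frac\kappa2\omega_0(r/\beta)\chi_\beta'$. We apply Lemma \ref{derivative} with $b=g^2$. By \eqref{comm} the commutator with $\phi_\beta$ is $O(\kappa^{-1}\beta^{-2})$, and we may commute $g$ with the cutoffs in the terms containing $\partial_t\chi_\beta$ at a cost $O(\beta^{-2})$. Hence, for any two waves,
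\begin{equation}\label{polar}
\frac d{dt}\langle g\chi_\beta y,g\chi_\beta\tilde y\rangle=\mathcal B_t(y,\tilde y)+O(\kappa^{-1}\beta^{-2}+N_\beta),
\end{equation}
where
$$\mathcal B_t(y,\tilde y)=\big\langle(4D-\kappa\,\omega_0(r/\beta))\,g\zeta y,\ g\zeta\tilde y\big\rangle .$$
The Hermitian form $\mathcal B_t$ is non-negative, since $\xi\ge\kappa$ on the support of $g$. The function $\beta$ goes from $2^j\rho$ to $2^{j+1}\rho$ in a time at most $2(2^j\rho)^{3/2}$. So Lemma \ref{errors} gives
$$\int_{t_0}^\infty(\kappa^{-1}\beta^{-2}+N_\beta)\,dt\le C\mathcal E .$$
Consequently every wave satisfies, for $t\ge t_0$,
\begin{equation}\label{mono}
\|g\chi_\rho y(t_0)\|^2+\int_{t_0}^t\mathcal B_s(y,y)\,ds\le\|g\chi_{\beta(t)}y(t)\|^2+C\mathcal E .
\end{equation}
The same argument applies to $\overline{y(t_0-t)}$, which exchanges $D$ and $-D$. In case (A) it yields
$$\|g(-D)\chi_\rho y(t_0)\|^2\le\|g(-D)\chi_{\rho'}y(0)\|^2+C\mathcal E$$
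with $\rho'=\rho+\frac\kappa2t_0$. As $\|[g(-D),\chi_{\rho'}]\|\le C/(\kappa\rho)$, this proves \eqref{in}. In case (B) the right hand side of \eqref{mono} tends to $C\mathcal E$ by compactness, in both time directions, and the proof is finished.

\emph{Step 2: Convergence in case (A).} Let $Z(t)$ be the unitary propagator of \eqref{linear} from time $t_0$. Let $z=Z(t)z_0$ with $\|z_0\|=1$. By \eqref{mono}, $\mathcal B_t(v,v)$ and $\mathcal B_t(z,z)$ are integrable in time, the second one uniformly in $z_0$. By \eqref{polar} and the Cauchy-Schwarz inequality, $\langle\chi_\beta g^2\chi_\beta v,z\rangle$ is Cauchy as $t\to\infty$, uniformly in $z_0$. Thus $Z(t)^{-1}\chi_\beta g^2\chi_\beta v$ converges in $L^2$.

We have $\|[\chi_\beta,g^2]\|\to0$. Moreover, on the support of $g$, the difference $\theta-\tilde\theta$ does not depend on $t$ for $t$ large. So Lemma \ref{dollard} (ii) shows that
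\begin{equation}\label{strong}
W(t)^{-1}g^2\chi_\beta^2v(t)\quad\mbox{converges in }L^2(\R).
\end{equation}
By Lemma \ref{dollard} (i), $(1-\chi_\beta^2)W(t)\check f\to0$ whenever $f$ is supported in $[\kappa,\infty)$. Hence, for all $f\in L^2$,
$$\langle g^2\chi_\beta^2v,W(t)\check f\rangle=\langle v,W(t)g^2\check f\rangle+o(1).$$
Every $g\in C_0^\infty(0,\infty)$ is a multiple of an element of some $\mathcal G_\kappa$. It follows that the weak limit $f_+$ exists, and that the limit in \eqref{strong} has Fourier transform $g^2f_+$. Also $\xi f_+\in L^2$, since $v$ is bounded in $H^1$. Therefore
$$\|g\chi_\beta v\|^2=\langle g^2\chi_\beta^2v,v\rangle+o(1)\to\|gf_+\|^2 .$$
Replacing $g$ by $\xi g$, we get $\|g\chi_\beta v_r\|^2\to\|g\,\xi f_+\|^2$. Now \eqref{out} follows from \eqref{mono}.
\end{proof}

In case (A) we extend $f_+$ by zero to $\xi<0$ and set
$$m_\infty=c-\|f_+\|^2,\qquad d\nu=\big(|f_+|^2+|\hat v(0)|^2\big)d\xi,\qquad \tau_R=\|v(0)\|^2_{L^2(r\ge R)} .$$
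In case (B) we set $m_\infty=c$, $\nu=0$ and $\tau_R=0$.

\section{Localization of the slow mass}\label{S4}

In this section we show that all the mass which is not radiated stays in a bounded region.

\begin{prop}\label{slow}
Let $0<\delta\le m_\infty/2$. There is $R_0$ such that
$$m(t,R_0)\ge m_\infty-\delta\qquad\mbox{for all } t\in J .$$
In case (B), $R_0$ depends only on $p$, $E$ and $\delta$.
\end{prop}

Let $\varepsilon\in(0,1)$, to be chosen later, and let $\Lambda=\max\{4E^2,\varepsilon^{-3}\}$. For $R\ge\Lambda$ we put
$$\ell=\sqrt{R/\Lambda},\qquad L=(1+\ell^2D^2)^{-1} .$$
We introduce the slow mass outside the radius $2R$, a truncated momentum and a dissipation rate:
\begin{gather*}
\sigma_R=\langle L\chi_{2R}v,\chi_{2R}v\rangle,\qquad \mathcal P_R=\langle\ell DL\,\eta_Rv,\eta_Rv\rangle,\\
\mathcal D_R=R^{1/2}\int_{2R}^\infty\frac{m|v|^2}{r^2}\,dr .
\end{gather*}

\begin{lem}\label{inner}
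There is $C_*=C_*(p,E)$ such that, for $R$ large and all $t\in J$,
$$m(t,4R)\ge m_\infty-\sigma_R(t)-C_*\varepsilon .$$
\end{lem}
\begin{proof}
Let $Y=\chi_{2R}v$, $\kappa=\varepsilon/\ell$ and $g(\xi)=\chi(\xi/\kappa)$. The symbol of $1-L$ is at most $4\varepsilon^2+g(\xi)^2+g(-\xi)^2$. We apply Proposition \ref{fast} with $\rho=2R$, noting that $\kappa^2\rho=2\varepsilon^2\Lambda\ge2/\varepsilon$. This gives
$$c-m(t,4R)\le\|Y\|^2\le\sigma_R+(c-m_\infty)+\tau_R+C(\varepsilon+R^{-\mu}).\qedhere$$
\end{proof}

We now fix $\varepsilon=\min\{\frac12,\delta/(C_*+1)\}$. Thus, for $R$ large,
\begin{equation}\label{implication}
\sigma_R(t)\le\varepsilon\ \Longrightarrow\ m(t,4R)\ge m_\infty-\delta\ge\delta .
\end{equation}
In the rest of this section constants may also depend on $\delta$. In case (B), the meaning of ``$R$ large'' depends only on $p$, $E$ and $\delta$.

The following lemma is the key estimate.

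\begin{lem}\label{morawetz}
We have $\mathcal D_R\le C\big(\frac{d}{dt}\mathcal P_R+CN_R\big)$.
\end{lem}
\begin{proof}
We apply Lemma \ref{derivative} with $a=\eta$, $\beta=R$ and $b(D)=\ell DL$. Here
$$Db(D)=\ell^{-1}(1-L),\qquad \zeta=\frac{\sqrt R}{r-R}\,\eta_R .$$
Let $Y=\eta_Rv$ and $q=LY$. Then $Y=q-\ell^2q_{rr}$ and $b(D)Y=-i\ell q_r$, so that
$$\langle i[\phi_R,b(D)]Y,Y\rangle=2\ell\Real\int\phi_R\,Y\,\overline{q_r}\,dr=\ell\int\phi_R\,\partial_r\big(|q|^2-\ell^2|q_r|^2\big)dr .$$
Integrating by parts and using \eqref{newton}, we find
\begin{equation}\label{exact}
\frac{d}{dt}\mathcal P_R=\frac4\ell\langle(1-L)\zeta v,\zeta v\rangle+\ell\int_R^\infty\frac m{r^2}\big(|q|^2-\ell^2|q_r|^2\big)dr+O(N_R).
\end{equation}

Put $K_1=1-L$, $K_2=\ell DL$ and $\omega=(R^2+r^2)^{-1/2}$. We have $|q|^2\ge\frac12|Y|^2-|K_1Y|^2$ and $\ell|q_r|=|K_2Y|$. Also $m/r^2\le2c\,\omega^2$ for $r\ge R$. So the second term in \eqref{exact} is at least
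$$\frac\ell2\int_R^\infty\frac{m|Y|^2}{r^2}\,dr-2c\ell\big(\|\omega K_1Y\|^2+\|\omega K_2Y\|^2\big).$$
Now $\omega Y=R^{-1/2}(r-R)\omega\,\zeta v$. The function $(r-R)\omega$ is bounded by $\sqrt2$ and has Lipschitz constant $O(1/R)$, while $\Lip(\omega)\le R^{-2}$ and $\zeta\le CR^{-1/2}$. Two applications of \eqref{comm} give
$$\|\omega K_jY\|\le\sqrt2\,R^{-1/2}\|K_j\zeta v\|+C\ell R^{-2}.$$
Since $K_1^2+K_2^2=1-L$ and $\ell/R=1/(\Lambda\ell)$, we obtain
$$2c\ell\sum_{j=1}^2\|\omega K_jY\|^2\le\frac{8c}{\Lambda\ell}\langle(1-L)\zeta v,\zeta v\rangle+C\ell^3R^{-4}.$$
As $\Lambda\ge4c$, the first term on the right is absorbed by the first term of \eqref{exact}. The second one is $O(R^{-2})$. We conclude because $\eta_R\ge e^{-1}$ for $r\ge2R$.
\end{proof}

\begin{lem}\label{flux}
If $m(t,4R)\ge\delta$, then $|\frac{d}{dt}\sigma_R|\le C(\mathcal D_R+N_R)$ at time $t$.
\end{lem}
\begin{proof}
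We apply Lemma \ref{derivative} with $a=\chi$, $\beta=2R$ and $b(D)=L$. Since $\|DL\|\le1/\ell$, the first term is at most $C(\ell R)^{-1}\int_{2R}^{4R}|v|^2$. Let $Y=\chi_{2R}v$ and $q=LY$, and let $\omega$ be as above. The second term has modulus
$$2\ell^2\Big|\Imag\int(\partial_r\phi_{2R})\,q_r\,\bar q\,dr\Big|\le C\ell\,\|\omega\,\ell DLY\|\,\|\omega LY\|\le C\ell\big(\|\omega Y\|+\ell R^{-2}\big)^2 .$$
Hence
$$\Big|\frac{d}{dt}\sigma_R\Big|\le CR^{1/2}\int_{2R}^\infty\frac{|v|^2}{r^2}\,dr+CN_R .$$
For $r\ge4R$ we have $m\ge\delta$. On the remaining layer we use $m_r=|v|^2$, which gives
$$\int_{2R}^{4R}m|v|^2dr=\frac{m(t,4R)^2-m(t,2R)^2}{2}\ge\frac\delta2\int_{2R}^{4R}|v|^2dr .\qedhere$$
\end{proof}

We now look for times at which $\mathcal P_R$ is small. Set $T_R=R^{\frac32+\mu}$ and
$$e_R=\int_\R\frac{\ell|\xi|}{1+\ell^2\xi^2}\,d\nu(\xi)+R^{-\mu/16} .$$
When $R$ is doubled, $\ell$ is multiplied by $\sqrt2$. Summing a geometric series and using dominated convergence, we get
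\begin{equation}\label{summable}
\sum_{j\ge0}e_{2^jR}\le C\int_\R\min\Big\{1,\frac1{\ell|\xi|}\Big\}d\nu+CR^{-\mu/16}\to0\qquad\mbox{as }R\to\infty .
\end{equation}

\begin{lem}\label{good}
For $R$ large, every interval $I\subset J$ of length $T_R$ contains a time at which
$$|\mathcal P_R|+|\sigma_R-\sigma_{2R}|\le Ce_R .$$
\end{lem}
\begin{proof}
By Lemmas \ref{errors} and \ref{morawetz}, and since $|\mathcal P_{R/2}|\le c$, we have $\int_I\mathcal D_{R/2}\,dt\le C$. Choose $t\in I$ with $\mathcal D_{R/2}(t)\le C/T_R$, and let $\rho=R^{1+\mu/4}$. Then
$$\Big(\int_R^{2\rho}|v|^2dr\Big)^2\le2\int_R^{2\rho}m|v|^2dr\le C\rho^2R^{-1/2}T_R^{-1}=CR^{-\mu/2} .$$
Also $1-\eta_R\le CR^{-\mu/4}$ for $r\ge2\rho$. So each of $\eta_Rv$, $\chi_{2R}v$ and $\chi_{4R}v$ differs from $Y=\chi_\rho v$ by $O(R^{-\mu/8})$ in $L^2$.

Let $b(\xi)=\ell|\xi|/(1+\ell^2\xi^2)$. This function bounds the symbol of $\ell DL$. It also bounds the difference between the symbols of $L$ at the scales $R$ and $2R$. Hence
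$$|\mathcal P_R|+|\sigma_R-\sigma_{2R}|\le2\langle b(D)Y,Y\rangle+CR^{-\mu/8} .$$
Take $\kappa=R^{-\frac12-\frac\mu{16}}$ and $g(\xi)=\chi(\xi/\kappa)\,b(\xi)^{1/2}$. Then $g\in\mathcal G_\kappa$ and $\kappa^2\rho=R^{\mu/8}$. Moreover
$$g(\xi)^2+g(-\xi)^2\le b(\xi)\le g(\xi)^2+g(-\xi)^2+2R^{-\mu/16} .$$
By Proposition \ref{fast}, $\langle b(D)Y,Y\rangle\le\int b\,d\nu+CR^{-\mu/16}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slow}]
Fix $T>0$ and let $\alpha_R=\sup\{\sigma_R(t):t\in J,\ t\le T\}$. The set $\{v(t):t\in J,\ t\le T\}$ is relatively compact in $L^2$, so $\alpha_R\to0$ as $R\to\infty$. We claim that, for $R$ large independently of $T$,
\begin{equation}\label{recursion}
\alpha_R\le\max\{\alpha_{2R},C\tau_R\}+Ce_R
\end{equation}
whenever the right hand side is less than $\varepsilon$.

Let $t\in J$ with $t\le T$. Choose $t^+\in[t,t+T_R]$ as in Lemma \ref{good}. If $t-T_R\in J$, choose $t^-\in[t-T_R,t]$ in the same way, so that
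$$\sigma_R(t^-)\le\alpha_{2R}+Ce_R,\qquad|\mathcal P_R(t^-)|\le Ce_R .$$
Otherwise we are in case (A) and we take $t^-=0$, so that $\sigma_R(t^-)+|\mathcal P_R(t^-)|\le2\tau_R$. By Lemmas \ref{errors} and \ref{morawetz},
$$\int_{t^-}^{t^+}(\mathcal D_R+N_R)\,ds\le C\big(|\mathcal P_R(t^-)|+e_R\big).$$
As long as $\sigma_R\le\varepsilon$, Lemma \ref{flux} applies thanks to \eqref{implication}. It gives, for $s\in[t^-,t]$,
$$\sigma_R(s)\le\sigma_R(t^-)+C\big(|\mathcal P_R(t^-)|+e_R\big)\le\max\{\alpha_{2R},C\tau_R\}+Ce_R .$$
A continuity argument proves \eqref{recursion}.

By \eqref{summable} we can fix $R$, independently of $T$, such that
$$C\tau_R<\frac\varepsilon2,\qquad C\sum_{j\ge0}e_{2^jR}<\frac\varepsilon2 .$$
For some large $n$ we have $\alpha_{2^nR}\le\varepsilon/2$. Applying \eqref{recursion} successively at the scales $2^{n-1}R,\dots,R$, we obtain $\alpha_R<\varepsilon$. Since $T$ is arbitrary, \eqref{implication} proves the proposition with $R_0=4R$.
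\end{proof}

\section{Proof of Theorem \ref{resolution}}\label{S5}

It remains to prevent energy from escaping to high frequencies. We use two standard facts about the local theory for $3<p<6$. There is $\tau=\tau(p,E)\in(0,1]$ such that the following hold on time intervals $I$ of length $\tau$.
\begin{itemize}
\item[(a)] The flow of \eqref{main} is Lipschitz in $H^1$ on the ball of radius $E$.
\item[(b)] Solutions with data in this ball satisfy $\int_I\|\varphi u\|^2_{H^{3/2}}dt\le C_\varphi$ for every $\varphi\in C_0^\infty(\R^3)$.
\end{itemize}
Fact (a) follows from the Strichartz estimates, see \cite[Chapter 4]{C}, because $z\mapsto|z|^{p-2}z$ is of class $C^2$. The same estimates bound the nonlinear terms in $L^1_tH^1+L^{q'}_tW^{1,p'}$, where $\frac2q+\frac3p=\frac32$. Since $q'<2$, fact (b) follows from the local smoothing estimate \cite{CS} and the Christ-Kiselev lemma \cite{CK}.

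\begin{lem}\label{freq}
As $h\to0$ in $\R^3$, $\|u(t,\cdot+h)-u(t)\|_{H^1}\to0$ uniformly in $t\ge1$. In case (B) the convergence is uniform in $t\in\R$ and in $u(0)\in\A_E$.
\end{lem}
\begin{proof}
Let $\varepsilon>0$. We apply Proposition \ref{fast} with $k=1$, $\kappa=1$ and $g(\xi)=\chi(\xi/n)$. Recall that $(\chi_\rho v)_r=\chi_\rho v_r+O(1/\rho)$ in $L^2$. Recall also that radial Fourier multipliers on $\R^3$ act on the odd extension of $ru$ as the corresponding even multipliers on $\R$. Hence, for $\rho$ and $n$ large and for all $s\in J$, the part of $\chi_\rho(|x|)u(s)$ with frequencies $|\xi|\ge2n$ has norm at most $\varepsilon$ in $H^1(\R^3)$.

Given $t$, fact (b) provides $s\in[t-\tau,t]$ with $\|(1-\chi_\rho)u(s)\|_{H^{3/2}}\le C_\rho$. Thus $\|u(s,\cdot+h)-u(s)\|_{H^1}\le3\varepsilon$ for $|h|\le h_0$, where $h_0$ depends only on $\varepsilon,\rho,n,p,E$. Since \eqref{main} is invariant under translations, (a) gives the bound $C\varepsilon$ at time $t$. In case (B), $\rho$ and $n$ depend only on $\varepsilon$, $p$ and $E$.
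\end{proof}

\begin{proof}[Proof of Theorem \ref{resolution}]
Let $u_+$ be the radial function such that the odd extension of $\sqrt{4\pi}\,ru_+$ has Fourier transform $f_+$ on $(0,\infty)$. Then $u_+\in H^1(\R^3)$ and $\|u_+\|_2=\|f_+\|$. By Lemma \ref{dollard} (i),
\begin{equation}\label{profile}
\sqrt{4\pi}\,r\,W(t)u_+=W(t)\check f_++o(1)=U(t)(e^{-i\theta}f_+)+o(1)\quad\mbox{in }L^2(0,\infty).
\end{equation}
In particular $W(t)u_+\to0$ in $L^2_{loc}$, hence weakly in $H^1$. By the compactness of the radial embedding, it also tends to $0$ in $L^q(\R^3)$ for $2<q<6$.

Let $w=u-W(t)u_+$. By \eqref{profile} and the definition of $f_+$, we have $\|w(t)\|_2^2\to m_\infty$. Also
$$\int_{|x|\le R}|w(t)|^2dx=m(t,R)+o(1)$$
for each $R$. So Proposition \ref{slow} gives
$$\lim_{R\to\infty}\limsup_{t\to\infty}\|w(t)\|_{L^2(|x|\ge R)}=0,$$
which is trivially true if $m_\infty=0$. By Rellich's theorem, $w(t_n)$ is relatively compact in $L^2$ for every sequence $t_n\to\infty$. By Lemma \ref{freq}, and since $W(t)$ commutes with translations, it is relatively compact in $H^1$. Thus the set $\K$ of limit points of $w$ is compact in $H^1$, and $\dist_{H^1}(w(t),\K)\to0$.

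Let $w(t_n)\to\psi_0$. Since $\partial_tu$ is bounded in $H^{-1}$, along a subsequence $u(t_n+s)\rightharpoonup\psi(s)$ in $H^1$ for every $s\in\R$. Here $\psi$ is weakly continuous, $\psi(0)=\psi_0$ and $\|\psi(s)\|_{H^1}\le E$. The convergence is strong in $L^p$ and in $L^{12/5}$, so $\psi$ solves \eqref{main}. Since $W(t)u_+\rightharpoonup0$, we have $\psi(s)\in\K$ for all $s$. Hence $\psi$ is continuous in $H^1$ and is a compact solution. This proves that $\K\subset\A_E$.

By compactness, $\int\nabla w\cdot\overline{\nabla W(t)u_+}\,dx\to0$. Therefore $F(u)=F(w)+\frac12\|\nabla u_+\|_2^2+o(1)$, which gives \eqref{decouple}. By \eqref{profile}, the distribution of $r/2t$ under $|v|^2dr$ converges weakly to $m_\infty\delta_0+|f_+|^2d\xi$. Hence, by \eqref{newton},
$$2t\,\phi(t,2t\xi)\to\frac{m_\infty}{|\xi|}+\int_0^\infty\frac{|f_+(s)|^2}{\max\{|\xi|,s\}}\,ds,$$
and \eqref{logphase} follows.

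Finally, if $\tilde u_+$ gives another decomposition, then $W(t)(u_+-\tilde u_+)$ tends weakly to $0$ and has constant norm. It approaches the set $\A_E-\A_E$, which is compact by Theorem \ref{attractor} (i). So $\tilde u_+=u_+$. The proof of Theorem \ref{attractor} below does not use this uniqueness.
\end{proof}

\section{The attractor}\label{S6}

\begin{lem}\label{decay}
Let $\psi$ be a radial compact solution bounded by $E$. Assume that $m(t,R_0)\ge\delta>0$ for all $t\in\R$. Then
$$|\psi(t,x)|\le Ce^{-\lambda\sqrt{|x|}}\qquad\mbox{for } t\in\R,\ |x|\ge1,$$
where $C,\lambda>0$ depend only on $p,E,\delta,R_0$.
\end{lem}
\begin{proof}
Let $\K$ be the closure of the orbit. It is compact and invariant, and $m(R_0)\ge\delta$ on $\K$. Let $\alpha\in(0,\frac12]$ and assume that
\begin{equation}\label{hyp}
|\psi|^{p-2}\le Cr^{-1-\alpha}\qquad\mbox{on }\K,\mbox{ for }r\ge1 .
\end{equation}
We show that $|\psi|\le Ce^{-\lambda r^\alpha}$ for some $\lambda>0$. This is enough: \eqref{hyp} holds for $\alpha=\frac15$, since $|\psi|\le C/r$, and the conclusion then gives \eqref{hyp} for $\alpha=\frac12$.

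\emph{Step 1: A weighted virial inequality.} Let $a$ be smooth, bounded together with its derivatives, and zero near $r=0$. The localized virial identity for \eqref{veq} reads
\begin{align*}
\frac d{dt}\,2\Imag\int a\,\bar v\,v_r\,dr&=\int\Big(4a'|v_r|^2-a'''|v|^2+2a\frac m{r^2}|v|^2\Big)dr\\
&\quad-\frac{2(p-2)}p\int\Big(a'+\frac{2a}r\Big)|\psi|^{p-2}|v|^2dr .
\end{align*}
For $R\ge1$, $\lambda\in(0,1)$ and $R_1\ge\max\{R_0,1\}$ we set
$$k_R(r)=\exp\Big(-\frac{\lambda R^{1+\alpha}}{R+r}\Big),\qquad \Pi_R=2\Imag\int\chi_{R_1}^2k_R\,\bar v\,v_r\,dr .$$
The terms in which a derivative falls on $\chi_{R_1}$ are $O(e^{-\lambda R^\alpha})$. Let $Y=\chi_{R_1}v$. Expanding $\int|(\sqrt{k_R'}\,Y)_r|^2\ge0$, we get
$$\int\big(4k_R'|Y_r|^2-k_R'''|Y|^2\big)\ge\int k_R'\,(\log k_R')''\,|Y|^2\ge-2\lambda^2\int\frac{k_R|Y|^2}{r^2}.$$
The last step uses $k_R'=\lambda R^{1+\alpha}(R+r)^{-2}k_R$ and $(\log k_R')''\ge-2\lambda R^{1+\alpha}(R+r)^{-3}$. Also $k_R'\le\lambda r^{\alpha-1}k_R$, so \eqref{hyp} gives
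$$\Big(k_R'+\frac{2k_R}r\Big)|\psi|^{p-2}\le C(\lambda+R_1^{-\alpha})\frac{k_R}{r^2}\qquad\mbox{for }r\ge R_1 .$$
We fix $\lambda$ small and $R_1$ large. Along every orbit in $\K$ we then have
\begin{equation}\label{weighted}
\frac d{dt}\Pi_R\ge\delta\int\frac{k_R|Y|^2}{r^2}\,dr-Ce^{-\lambda R^\alpha}.
\end{equation}

\emph{Step 2: A maximum principle on $\K$.} Consider a point of $\K$ where $|\Pi_R|$ is maximal. There the left hand side of \eqref{weighted} vanishes, so $\int k_R|Y|^2r^{-2}\le Ce^{-\lambda R^\alpha}$. Since $0\le k_R-k_{2R}\le CR^2k_R/r$, the Cauchy-Schwarz inequality at this point gives
$$\max_\K|\Pi_R|\le\max_\K|\Pi_{2R}|+CR^2e^{-\lambda R^\alpha/2}.$$
By compactness, $\max_\K|\Pi_R|\to0$ as $R\to\infty$. Summing over dyadic scales, we obtain $\max_\K|\Pi_R|\le CR^2e^{-\lambda R^\alpha/2}$.

We now integrate \eqref{weighted} over a unit time interval $I$. Since $k_R\ge e^{-\lambda R^\alpha/4}$ for $r\ge3R$, we find for $R\ge R_1$
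$$\int_I\int_{3R}^{6R}|v|^2drdt\le CR^4e^{-\lambda R^\alpha/4}.$$
Let $\varphi$ be a cutoff supported in $[3R,6R]$ and equal to $1$ on $[4R,5R]$. Then $|\frac d{dt}\int\varphi|v|^2|\le C\|v\|_{L^2(3R,6R)}$. Hence $\int_{4R}^{5R}|v|^2\le CR^2e^{-\lambda R^\alpha/8}$ at every time. Interpolation with the $H^1$ bound gives the pointwise estimate, with a smaller $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{attractor}]
Let $\psi\ne0$ be a radial compact solution of mass $c$, bounded by $E$. By compactness, Lemma \ref{decay} applies, with constants which may at this stage depend on $\psi$. Thus $\|x\psi(t)\|_2^2$ is bounded on $\R$. Its second derivative is $8Q(\psi(t))$, see \cite[Proposition 8.1]{BJL}. A bounded function on $\R$ cannot be strictly convex or strictly concave, so (iii) holds.

At a time when $Q(\psi)=0$ we have $A(\psi)+B(\psi)\le C\|\psi\|_p^p$. If $p\ge\frac{10}3$, the Gagliardo-Nirenberg inequality gives
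$$\|\psi\|_p^p\le CA(\psi)\,E^{\frac{3p-10}2}c^{\frac{6-p}4}.$$
If $p<\frac{10}3$, we interpolate between the case $p=\frac{10}3$ and Lions' inequality $\|\psi\|_3^3\le C(A(\psi)+B(\psi))$, see \cite{Li}. This gives
$$\|\psi\|_p^p\le C(p)\big(A(\psi)+B(\psi)\big)c^{2(p-3)} .$$
In both cases (iv) follows.

Now Proposition \ref{slow}, in case (B) and with $\delta=c_*/2$, provides $R_0=R_0(p,E)$ such that $m(t,R_0)\ge c_*/2$. So the constants in Lemma \ref{decay} depend only on $p$ and $E$, which is (ii).

By (ii) and Lemma \ref{freq}, $\A_E$ is relatively compact in $H^1$. By the continuity of the flow, its closure is invariant, and the solutions starting from it are global and bounded by $E$. Hence $\A_E$ is closed, and (i) is proved.
\end{proof}

\section{Dynamics up to the mountain pass level}\label{S7}

We use the following results of \cite{BJL}, valid for $p\in(\frac{10}3,6)$.
\begin{itemize}
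\item $\gamma(c)=\inf_{V(c)}F$ (Lemma 2.3 there).
\item The function $c\mapsto\gamma(c)$ is non-increasing (Theorem 1.2).
\item Every element of $\mathcal M_c$ is the profile of a standing wave (Theorem 1.4).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{threshold}]
Suppose that $Q(u(t))=0$ for some $t$. Since $F(u(t))\le\gamma(c)$, we have $u(t)\in\mathcal M_c$. So $u$ is a standing wave and $Q(u_0)=0$, a contradiction. Hence $Q(u(t))>0$ as long as $u$ exists. As in \cite{BJL}, the inequality
$$\frac{3p-10}{6(p-2)}A(u)\le F(u)-\frac2{3(p-2)}Q(u)\le\gamma(c)$$
shows that $u$ is global and bounded in $H^1$. Thus Theorem \ref{resolution} applies.

If $m_\infty=0$, then $0$ is the only limit point of $w$ and $u$ scatters. Assume that $m_\infty>0$, and let $\psi$ be the compact solution starting from any limit point of $w$. By Theorem \ref{attractor} (iii) there is a time $t_1$ with $\psi(t_1)\in V(m_\infty)$. By \eqref{decouple},
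$$\gamma(c)\le\gamma(m_\infty)\le F(\psi(t_1))=F(u_0)-\frac12\|\nabla u_+\|_2^2\le\gamma(c).$$
This is impossible if $F(u_0)<\gamma(c)$, which proves (i).

If $F(u_0)=\gamma(c)$, it forces $u_+=0$, $m_\infty=c$ and $\psi(t_1)\in\mathcal M_c$. Then $\psi$ is a standing wave, so $\psi(0)\in\mathcal M_c$. Thus every limit point of $u=w$ lies in $\mathcal M_c$, which proves (ii). The statements for $t\to-\infty$ follow by considering $\overline{u(-t)}$.
\end{proof}

\end{document}
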